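# Transitive Graphs of Superlinear Polynomial Growth Have Borel Perfect Matchings

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that every free Borel action of a finitely generated group of superlinear polynomial growth has a Borel perfect matching, for every finite generating set. More generally, this holds for every Borel graph whose components are copies of a one-ended vertex-transitive graph of polynomial growth. The graph need not be bipartite, and no null or meager set is discarded. Such a result was previously known for abelian groups.

The proof resembles in outline the plan by which Svensson and Tarnawski isolate a perfect matching in a finite graph. We descend through faces of the perfect matching polytope, one scale at a time. The main new ingredient is a way to make a fractional perfect matching exactly integral on a set of $n$ edges using a chain of only $O(\log n)$ cuts around that set.

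## 1 Introduction

Matching is one of the basic problems of descriptive combinatorics. Let a group with a finite generating set act freely, by Borel maps, on a standard Borel space. Joining each point to its images under the generators gives the *Schreier graph* of the action. Its components are copies of the Cayley graph, and every infinite Cayley graph has a perfect matching [CL17]. However, choosing one matching in each component uses the axiom of choice. The problem is to decide when there is a perfect matching that is a Borel set.

Sometimes there is none. Laczkovich [Lac88] gave a counterexample whose components are two-way infinite paths. Marks [Mar16] gave one whose components are $d$-regular trees, for every $d$.

Most positive results discard a null set or a meager set of components. Lyons and Nazarov [LN11] asked which Cayley graphs have a perfect matching that is a factor of iid, and proved that bipartite non-amenable ones do. Csóka and Lippner [CL17] removed bipartiteness from this theorem. Bowen, Kun and Sabok [BKS21] settled the bipartite amenable case and asked about general one-ended Cayley graphs. Modulo a meager set, Bowen, Poulin and Zomback [BPZ24] treat one-ended regular bipartite graphs, and Kastner and Lyons [KL23] treat non-amenable groups. See [KM20] for a survey.

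Much less is known if every component must be matched. Gao, Jackson, Krohne and Seward [GJKS24] proved that Borel perfect matchings exist for $\mathbb Z^n$, $n\ge2$, with the standard generators. Weilacher [Wei24] treated finitely generated abelian groups with arbitrary generators. For groups of polynomial growth, the Borel constructions that we know of give weaker objects, such as one-ended spanning trees [BPZ24], fractional matchings [Mur25], and integral flows with a constant additive error [MU17, BKS22]. To our knowledge, the problem for arbitrary generating sets was open even for the Heisenberg group, and even for bipartite Cayley graphs.

Our main result solves it for all one-ended groups of polynomial growth.

**Theorem 1.1.** *Let $H$ be a connected, locally finite, one-ended, vertex-transitive graph of polynomial growth. Every Borel graph whose components are all isomorphic to $H$ has a Borel perfect matching.*

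A group of polynomial growth is one-ended exactly when it is not virtually cyclic. So the theorem covers all Schreier graphs of free Borel actions of such groups. One-endedness cannot be dropped, by Laczkovich's example. We do not treat two-ended graphs, which have parity obstructions of their own [BKS21].

The same construction gives two further results. A factor of iid is *finitary* if, almost surely, the state of each edge is decided after the labels in some finite ball around it have been read.

**Theorem 1.2.** *Every graph $H$ as in Theorem 1.1 has a perfect matching that is an $\mathrm{Aut}(H)$-equivariant finitary factor of iid uniform vertex labels.*

**Theorem 1.3.** *Let $H$ be a Cayley graph of a one-ended finitely presented group, of any growth. Every Borel graph on a Polish space whose components are all isomorphic to $H$ has a Borel perfect matching on a comeager Borel union of components.*

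Theorem 1.3 goes beyond [BPZ24, KL23] when the group is amenable and $H$ is not bipartite.

### 1.1 Rounding in bipartite graphs

We first recall the framework of [BKS21], which was developed further in [BPZ24]. In a $d$-regular graph, the constant vector $1/d$ is a fractional perfect matching. One tries to round it by adding signed alternating cycles.

The difficulty is that the fractional edges may form infinite paths. To deal with these, one surrounds a large finite region by a connected layer of edges. The paths crossing the region are then closed into cycles inside that layer. Repeating this on larger and larger regions drives the measure of the fractional edges to zero.

### 1.2 Challenges of Borel matchings and of odd sets

In the Borel setting it is not enough to shrink the fractional part by a constant factor at every scale, since a particular edge could survive forever. We need to round a whole region exactly. We also cannot simply pick any matching on that region. In $\mathbb Z^2$, for example, a brick-wall pattern on a square forces edges at a distance proportional to the side of the square. That leaves no room for rounding the neighboring regions.

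Non-bipartite graphs bring a second difficulty. A fractional matching can be rounded on finite sets only if it satisfies Edmonds' odd-set constraints. These involve arbitrarily large sets, so a change that looks harmless in every small ball may still violate one.

### 1.3 Our approach

Our plan resembles that of Svensson and Tarnawski [ST17], who extended the isolation method of Fenner, Gurjar and Thierauf [FGT16] to non-bipartite graphs. Their proof descends through faces of the perfect matching polytope, with progress measured by a growing scale. Sets handled at earlier scales are contracted, and a chain of nested cuts is processed in logarithmically many phases. Like them, we work with this polytope and its odd-set constraints, but we use none of their lemmas. In particular, we have no weight functions, and the cuts in our chains are slack rather than tight.

**Descending through faces.** We maintain a point $x$ of the perfect matching polytope of the infinite graph. A coordinate that becomes $0$ or $1$ never changes again, so the points lie in a decreasing sequence of faces.

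**Contracting earlier work.** After each round, the edges with $x_e\ne1/d$ form well-separated clusters of bounded diameter. In the next round we treat each cluster like a single vertex: no cut that we use may come near it. We call such cuts *clean*.

**Moving across one cut.** At a clean cut we can move $x$ by a constant amount on the inner side while changing the outer side only near the cut. In a non-bipartite graph, short odd cycles repair the resulting degree errors. Every odd-set constraint then either sees only one side of the cut, or contains enough edges near the cut to hold with room to spare. In a bipartite graph we close up paths as in Section 1.1.

**A chain of cuts.** Each move reduces the distance to integrality by a constant factor. We show that $O(\log n)$ moves, made across nested cuts from the inside out, round $n$ edges exactly. Under polynomial growth, a ball of radius $r$ therefore needs only $O(\log r)$ cuts. Once $r$ is large compared to the earlier clusters, these cuts fit within distance $O(r)$ of the ball. This lets us round enough balls at each scale to reach every vertex.

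### 1.4 Future work

Free actions of polycyclic groups and of the lamplighter group have finite Borel asymptotic dimension [CJMST23], so it is natural to ask whether Theorem 1.1 extends to them. Our proof does not, because under exponential growth the chain is too thick. We also do not know whether the bipartite graphs of Theorem 1.1 always have Borel edge colorings with $d$ colors.

### 1.5 Outline

Section 2 fixes notation and collects known facts. Section 3 shows how to move across a clean cut. Section 4 introduces our progress measure, states the key Theorem 4.2, and derives Theorems 1.1–1.3 from it. Section 5 proves Theorem 4.2.

## 2 Preliminaries

Throughout, $H=(V,E)$ is a fixed simple graph that is connected, locally finite, vertex-transitive and one-ended. The last condition means that the complement of every finite set has exactly one infinite component. The degree of $H$ is $d\ge3$.

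We write $B(v,r)$ for the ball of radius $r$ around $v$, and $\beta(r)$ for its size. For $S\subseteq V$ we use the following notation:

- $N_r(S)$ is the set of vertices within distance $r$ of $S$.
- $\partial S$ is the set of vertices outside $S$ that have a neighbor in $S$.
- $\delta(S)$ and $E(S)$ are the sets of edges with exactly one and with exactly two endpoints in $S$, and $I(S)=\delta(S)\cup E(S)$.

Components of a vertex set are those of the induced subgraph. Distances and diameters are always measured in $H$. For $F\subseteq E$ we put $x(F)=\sum_{e\in F}x_e$, and we identify a matching with its indicator vector.

### 2.1 Borel graphs

A Borel graph is a graph on a standard Borel space whose edge set is Borel. Every such space has a Borel linear order.

A *local rule* computes a value at an edge from the isomorphism type of a ball of fixed radius around that edge. The ball is decorated with a linear order and with labels from a countable set. Applied to a Borel order and Borel labels, a local rule has a Borel output.

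We use two known results.

**Lemma 2.1** ([KST99, Section 4]). *A Borel graph of maximum degree less than $D$ has a Borel maximal independent set and a Borel proper coloring with $D$ colors.*

**Lemma 2.2** ([MU16, Lemma 3.1]). *Let $G$ be a locally finite Borel graph on a Polish space, and let $f:\mathbb N\to\mathbb N$. There are Borel sets $Y_n$ such that distinct points of $Y_n$ are at distance more than $f(n)$, and $\bigcup_nY_n$ is a comeager union of components.*

### 2.2 Vertex-transitive graphs

We assume throughout that there is an integer $\ell$ with the following property:

> **(C)** Every cycle of $H$ is a sum modulo $2$ of cycles of length at most $\ell$.

We call cycles of length at most $\ell$ *short*. Property (C) holds for Cayley graphs of finitely presented groups.

It also holds whenever $H$ has polynomial growth. By the theorems of Gromov [Gro81] and Trofimov [Tro85], $H$ is then quasi-isometric to a finitely generated nilpotent group. Such a group is finitely presented, and coarse simple connectivity is invariant under quasi-isometry [DK18, Chapter 9]. So (C) holds in all three of our theorems.

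If $H$ is not bipartite, then by (C) some short cycle is odd. By transitivity, every vertex then lies on a short odd cycle.

**Lemma 2.3** ([CL17, Section 2]). *Either every vertex of $H$ lies in a unique clique with $d$ vertices, or*
$$|\delta(S)|\ge d+1\quad\text{for every finite }S\subseteq V\text{ with }|S|\ge2.\tag{1}$$

In the first case, the edges that lie in none of these cliques form a perfect matching. It is given by a local rule, so all three theorems hold. From now on we assume (1).

**Lemma 2.4.** *If $\operatorname{dist}(u,v)>2\sigma$, then $u$ lies in the infinite component of $V\setminus B(v,\sigma)$.*

*Proof.* By transitivity and compactness, $u$ lies on a two-way infinite geodesic. Suppose that both of its halves meet $B(v,\sigma)$, at $p$ and at $q$. Then
$$2\sigma\ge\operatorname{dist}(p,q)=\operatorname{dist}(p,u)+\operatorname{dist}(u,q)>2\sigma,$$
which is impossible. So one half avoids the ball. ∎

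We call a nonempty finite set $A$ *solid* if both $A$ and $V\setminus A$ are connected. The following lemma is known [BB99, Tim07]. We include its proof in Appendix A.

**Lemma 2.5.** *Let $A$ be solid. Any two edges of $\delta(A)$ are joined by a sequence of distinct edges of $\delta(A)$ in which every two consecutive edges lie on a common short cycle.*

We fix two constants that depend only on $H$:
$$R=(d+1)\ell,\qquad \varepsilon=\frac1{d^2(d+1)\beta(\ell)}.$$

### 2.3 Perfect matching polytope

Let $P$ be the set of rational vectors $x=(x_e)_{e\in E}$ that satisfy
$$
\begin{aligned}
x(\delta(u))&=1&&\text{for }u\in V,\\
x(\delta(S))&\ge1&&\text{for finite }S\subseteq V\text{ with }|S|\text{ odd},\\
x_e&\ge0&&\text{for }e\in E.
\end{aligned}
$$
By (1), the constant vector $1/d$ lies in $P$.

If $H$ is bipartite, the odd-set constraints follow from the others. Indeed, $x(\delta(S))$ is at least the absolute difference between the sizes of the two color classes of $S$.

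For a finite set $A$, an *$A$-matching* is a matching that is contained in $I(A)$ and covers $A$. Let $P_A$ be the set of rational convex combinations of $A$-matchings.

**Lemma 2.6.** *If $x\in P$ and $A$ is finite, then the restriction of $x$ to $I(A)$ lies in $P_A$.*

*Proof.* Edmonds [Edm65] proved that the convex hull of the matchings of a finite graph is described by nonnegativity, the constraints $x(\delta(u))\le1$, and the constraints $x(E(S))\le(|S|-1)/2$ for $|S|$ odd.

Our restriction satisfies these in the graph $(A\cup\partial A,I(A))$, because in $H$ we have $2x(E(S))=|S|-x(\delta(S))$. So it is a convex combination of matchings. The coefficients can be taken rational, since $x$ is rational. Every matching with a positive coefficient covers $A$, because $x(\delta(u))=1$ for $u\in A$. ∎

## 3 Clean cuts and moving across them

Our changes to a point of $P$ will be paid for by edges that still have their initial value $1/d$. The following definition records where such edges are available.

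**Definition 3.1.** For $x\in P$, let $U(x)$ be the set of endpoints of edges with $x_e\ne1/d$, and let $W(x)=N_R(U(x))$. A solid set $A$ is *clean* for $x$ if $\partial A\cap W(x)=\emptyset$. Equivalently, $x_e=1/d$ for every $e\in I(N_R(\partial A))$.

In a non-bipartite graph, we can replace $x$ inside a clean set by any nearby point.

**Lemma 3.2.** *Suppose that $H$ is not bipartite. Let $A$ be clean for $x\in P$, and let $y\in P_A$ satisfy $|y_e-x_e|\le\varepsilon$ for all $e\in I(A)$. Let $w$ be the vector that equals $y$ on $I(A)$ and $x$ elsewhere. Then there is a vector $c$, supported on $E(N_\ell(\partial A))$, such that $z=w+c$ lies in $P$.*

*Proof.* We first repair the degrees. We have $w(\delta(u))=1$ for $u\notin\partial A$. For $u\in\partial A$, put $\gamma_u=1-w(\delta(u))$. Then $|\gamma_u|\le d\varepsilon$.

For each $u\in\partial A$, choose a short odd cycle through $u$. Let $a_u$ be the vector with alternating entries $\pm1$ along this cycle and with $+1$ on both of its edges at $u$. Then $a_u(\delta(u))=2$, and $a_u(\delta(u'))=0$ for $u'\ne u$. Define
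$$c=\sum_{u\in\partial A}\frac{\gamma_u}{2}\,a_u .$$
This vector has the required support, and $z=w+c$ satisfies all degree constraints.

An edge lies on at most $\beta(\ell)$ of the chosen cycles, so $|c_e|\le d\varepsilon\beta(\ell)/2$. Let $\Theta=I(N_R(\partial A))$. Since $A$ is clean,
$$z_e\ \ge\ \frac1d-\varepsilon-\frac{d\varepsilon\beta(\ell)}2\ \ge\ \frac1d-d\varepsilon\beta(\ell)\ =\ \frac1{d+1}\qquad\text{for }e\in\Theta.\tag{2}$$
Outside $\Theta$ we have $z=w$. Hence $z\ge0$.

It remains to check the odd-set constraints. Suppose that some finite odd set $S$ has $z(\delta(S))<1$. Choose such a set with $|\delta(S)|$ minimum.

*The set $S$ is solid.* If $S$ were disconnected, one of its components would be odd, and its boundary would be a proper subset of $\delta(S)$. If $V\setminus S$ were disconnected, it would have a finite component $C$, because $H$ is one-ended. One of $C$ and $S\cup C$ is odd, and both have boundaries that are proper subsets of $\delta(S)$. Since $z\ge0$, each case contradicts the choice of $S$.

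*No edge of $\delta(S)$ has an endpoint in $N_\ell(\partial A)$.* The degree constraints give $|S|\ge3$, so $|\delta(S)|\ge d+1$ by (1). By (2), at most $d$ edges of $\delta(S)$ lie in $\Theta$. Thus some edge $f\in\delta(S)$ lies outside $\Theta$.

Suppose that $e_0\in\delta(S)$ has an endpoint in $N_\ell(\partial A)$. Take a sequence $e_0,e_1,\dots,f$ as in Lemma 2.5. By induction, $e_j$ has an endpoint within distance $(j+1)\ell$ of $\partial A$. So every term with $j\le d$ lies in $\Theta$. As $f\notin\Theta$, the terms $e_0,\dots,e_d$ all exist. They are $d+1$ edges of $\delta(S)$ in $\Theta$, a contradiction.

In particular, $c$ vanishes on $\delta(S)$.

*The set $\delta(S)$ is contained in $I(A)$ or is disjoint from it.* Otherwise, Lemma 2.5 gives a short cycle through two edges of $\delta(S)$, one in $I(A)$ and one not. This cycle has vertices both inside and outside $A$, so it meets $\partial A$. Both edges then have an endpoint in $N_\ell(\partial A)$, which we have excluded.

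If $\delta(S)$ is disjoint from $I(A)$, then $z(\delta(S))=x(\delta(S))\ge1$.

If $\delta(S)\subseteq I(A)$, then the infinite connected set $V\setminus A$ spans no edge of $\delta(S)$. It is therefore disjoint from the finite set $S$, so $S\subseteq A$. Every $A$-matching covers the odd set $S$ and hence uses an edge of $\delta(S)$. Thus $z(\delta(S))=y(\delta(S))\ge1$.

Both cases contradict the choice of $S$. ∎

A bipartite graph has no odd cycles with which to repair degrees. Here we use the device of [BKS21] of closing up paths inside a connected layer. We keep $m=2dx$ integral, and measure progress on a finite edge set $K$ by
$$\Phi_K(x)=\sum_{e\in K}m_e(2d-m_e).$$
This is a nonnegative integer, and it vanishes exactly when $x$ is integral on $K$.

**Lemma 3.3.** *Suppose that $H$ is bipartite. Let $x\in P$ with $2dx$ integral, let $A$ be clean for $x$, and let $K\subseteq I(A)\setminus E(N_\ell(\partial A))$. Then there is $z\in P$ with $2dz$ integral such that:*

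1. *$z$ differs from $x$ only on $I(A)\cup E(N_\ell(\partial A))$;*
2. *$z_e=x_e$ whenever $x_e\in\{0,1\}$;*
3. *$\Phi_K(z)\le(1-\varepsilon)\Phi_K(x)$.*

*Proof.* Let $m=2dx$. Form the bipartite multigraph with $m_e$ copies of each edge $e\in I(A)$. Its maximum degree is $2d$, and every vertex of $A$ has this degree. By Kőnig's edge-coloring theorem it splits into $2d$ matchings $M_1,\dots,M_{2d}$, and each of them covers $A$.

An edge $e\in I(A)$ lies in exactly $m_e$ of these matchings. So it lies in $M_i\triangle M_j$ for exactly $m_e(2d-m_e)$ pairs $i<j$. There are fewer than $2d^2$ pairs. Hence some $F=M_i\triangle M_j$ satisfies
$$|F\cap K|\ \ge\ \frac{\Phi_K(x)}{2d^2}\ \ge\ \varepsilon\,\Phi_K(x).\tag{3}$$
Every edge of $F$ has $1\le m_e\le2d-1$. The set $T$ of vertices of odd degree in $F$ has even size and lies in $\partial A$.

Let $\Sigma$ be the subgraph formed by $\delta(A)$ and all short cycles that meet $\delta(A)$. It contains $\partial A$, its edges lie in $E(N_\ell(\partial A))$, and it is connected by Lemma 2.5. Pair up the vertices of $T$, join each pair by a path in $\Sigma$, and add these paths modulo $2$. This gives an edge set $J$ in $\Sigma$ whose odd-degree vertices are exactly $T$. Since $A$ is clean, $m_e=2$ on $J$.

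The multiset union of $F$ and $J$ has all degrees even, so it decomposes into cycles. These have even length, as $H$ is bipartite. Put alternating signs on each cycle, and let $h_e$ be the sum of the signs on the copies of $e$. Then $h(\delta(u))=0$ for all $u$. Moreover, $|h_e|=1$ on $F\setminus J$, $|h_e|\le2$ on $J$, and $h_e=0$ elsewhere.

It follows that both points $z^\pm=(m\pm h)/(2d)$ are nonnegative and satisfy the degree constraints. They therefore lie in $P$, and they satisfy items 1 and 2. Finally, $J$ is disjoint from $K$, so
$$\tfrac12\big(\Phi_K(z^+)+\Phi_K(z^-)\big)=\Phi_K(x)-\sum_{e\in K}h_e^2=\Phi_K(x)-|F\cap K|.$$
By (3), one of the two points satisfies item 3. ∎

**Remark 3.4.** In both lemmas, the construction of $z-x$ reads $x$ only on $I(A\cup N_R(\partial A))$. The same difference is valid for every point of $P$ that agrees with $x$ on those edges.

## 4 Tame points

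Our invariant says that all work done so far is confined to bounded, separated clusters.

**Definition 4.1.** A point $x\in P$ is *$\Delta$-tame* if every component of $W(x)$ has diameter at most $\Delta$. If $H$ is bipartite, we also require $2dx$ to be integral.

The constant vector $1/d$ is $0$-tame, since $W$ is empty for it. For integers $\Delta\ge0$ and $r\ge1$, define
$$t=1+\left\lceil\frac1\varepsilon\ln\frac{d\,\beta(r)}{\varepsilon}\right\rceil,\qquad g=\Delta+R+\ell+2,\qquad \Delta'(\Delta,r)=4r+(4t+6)g.$$
Here $t$ will be the number of cuts in a chain, and $g$ their spacing. One round of our construction is described by the following theorem, which we prove in Section 5.

**Theorem 4.2.** *Let $\Delta\ge0$ and $r\ge1$ be integers, and let $\Delta'=\Delta'(\Delta,r)$. There is a local rule with the following property. Its input is a linear order on $V$, a $\Delta$-tame point $x$, and a set $Y\subseteq V$ whose distinct points are at distance more than $\Delta'$. Its output is a $\Delta'$-tame point $x'$ such that:*

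- *(i) $x'_e=x_e$ whenever $x_e\in\{0,1\}$;*
- *(ii) $x'_e\in\{0,1\}$ for every $e\in I(N_r(Y))$.*

We first show how it implies our results. In each case we choose radii $r_n$ and sets $Y_n$, and put $\Delta_0=0$ and $\Delta_n=\Delta'(\Delta_{n-1},r_n)$. Starting from $x^0=1/d$, we obtain $x^n$ from $x^{n-1}$ by applying Theorem 4.2 in every component. Let
$$M=\{e:\ x^n_e=1\text{ for some }n\}.$$
By (i) and the degree constraints, $M$ is a matching. By (ii), it covers $\bigcup_nN_{r_n}(Y_n)$. In a Borel graph, $M$ is Borel provided that the sets $Y_n$ are.

For polynomial growth, we choose the radii as follows.

**Lemma 4.3.** *Suppose that $H$ has polynomial growth. There are an integer $D$ and integers $s_n\ge n$ such that, with $r_n=3s_n$,*
$$\beta(16s_n)\le D\,\beta(s_n)\qquad\text{and}\qquad\Delta_n\le15s_n\qquad\text{for all }n\ge1.$$

*Proof.* Suppose that $\beta(s)=O(s^k)$, and take an integer $D>16^k$. Then $\beta(16s)\le D\beta(s)$ for infinitely many $s$. Otherwise, $\beta(16^js)\ge D^j$ would hold for some $s$ and all $j$.

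Moreover, $t=O(\log r)$. So for fixed $\Delta$ we have $\Delta'(\Delta,r)\le5r$ for all large $r$. We can therefore choose the $s_n$ one after another. ∎

*Proof of Theorem 1.1.* Let $G$ be the given Borel graph, and take $D$ and $s_n$ from Lemma 4.3. Apply Lemma 2.1 to the graph that joins distinct points at distance at most $2s_n$. We get a Borel set $Z_n$ whose points are at distance more than $2s_n$ from each other, and such that every vertex is within distance $2s_n$ of $Z_n$.

The balls of radius $s_n$ around the points of $Z_n$ are disjoint. So each point of $Z_n$ has at most $\beta(16s_n)/\beta(s_n)\le D$ points of $Z_n$ within distance $15s_n$, counting itself. By Lemma 2.1 again, $Z_n$ splits into Borel sets $Z_n^1,\dots,Z_n^D$, in each of which distinct points are at distance more than $15s_n$.

We can use only one of these $D$ classes in round $n$. We select it by an argument of Boykin and Jackson [BJ07]; see also [MU17]. For a vertex $u$, let $j(u)$ be the least $j$ such that
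$$\liminf_{n\to\infty}\frac{\operatorname{dist}(u,Z_n^j)}{s_n}\le2 .$$
Such a $j$ exists by the pigeonhole principle. The function $j(\cdot)$ is Borel. It is constant on each component, because $s_n\to\infty$.

Put $Y_n=\{z:\ z\in Z_n^{j(z)}\}$. This set is Borel, and its distinct points are at distance more than $15s_n\ge\Delta_n$. Every vertex is within distance $r_n=3s_n$ of $Y_n$ for some $n$. Hence $M$ is a Borel perfect matching. ∎

*Proof of Theorem 1.2.* Split the label of each vertex $u$ into independent uniform labels $\xi_0(u),\xi_1(u),\dots$. Order the vertices by $\xi_0$, and take the radii from Lemma 4.3. Let $Y_n$ be the set of vertices $u$ at which $\xi_n$ attains its minimum over $B(u,15s_n)$.

Almost surely, distinct points of $Y_n$ are at distance more than $15s_n$. So $B(u,s_n)$ contains at most one of them, and it contains one with probability $\beta(s_n)/\beta(15s_n)\ge1/D$. These events are independent for different $n$. Thus almost surely every vertex lies in some $N_{r_n}(Y_n)$, and $M$ is perfect.

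Each $x^n_e$ is an equivariant function of the labels within a deterministic distance of $e$. To decide the state of $e$, compute $x^1_e,x^2_e,\dots$ and stop at the first integral value. By (i), that value is final. ∎

*Proof of Theorem 1.3.* Take $r_n=1$ for all $n$, and take the sets $Y_n$ from Lemma 2.2 with $f(n)=\Delta_n$. Then $M$ covers the comeager union of components $\bigcup_nY_n$. ∎

## 5 Proof of the key Theorem 4.2: from $\Delta$-tame to $\Delta'$-tame

Fix a $\Delta$-tame point $x$ and a radius $r$. Let $t$ and $g$ be as in Section 4, and put
$$L=2r+2(t+1)g,\qquad\text{so that}\qquad\Delta'=2(L+g).$$
We first build a chain of clean sets around one vertex $v$. Next we use the chain to round $B(v,r)$. Finally, we do this for all $v\in Y$ at once.

### 5.1 A chain of clean cuts

**Lemma 5.1.** *For every vertex $v$ there are solid sets $A_1\subseteq\dots\subseteq A_t$ such that:*

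- *(a) every $A_i$ is clean for $x$;*
- *(b) $B(v,r)\subseteq A_1$, and $B(v,r)$ is disjoint from every $N_\ell(\partial A_i)$;*
- *(c) for $i<j$, the distance from $\partial A_j$ to $A_i\cup N_\ell(\partial A_i)$ is more than $R$;*
- *(d) every set $A_i\cup N_R(\partial A_i)$ lies in $B(v,L-1)$.*

*The sets are determined by the subgraph induced on $B(v,L)$, its root $v$, and the values of $x$ on it.*

*Proof.* Put $\rho_i=r+ig$ and $\sigma_i=\rho_i+\Delta+1$. Let $C_i$ be the component of $v$ in $B(v,\rho_i)\cup W(x)$. A vertex of $C_i$ outside $B(v,\rho_i)$ lies in a component of $W(x)$ that contains a vertex at distance $\rho_i+1$ from $v$. By tameness,
$$B(v,\rho_i)\subseteq C_i\subseteq B(v,\sigma_i).$$

Let $A_i$ be the union of $C_i$ and all finite components of $V\setminus C_i$. By Lemma 2.4, $A_i\subseteq B(v,2\sigma_i)$. The set $A_i$ is connected, and its complement is the unique infinite component of $V\setminus C_i$. So $A_i$ is solid. Since $C_i\subseteq C_{i+1}$, we also have $A_i\subseteq A_{i+1}$.

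We have $\partial A_i\subseteq\partial C_i$, and $\partial C_i$ is disjoint from $B(v,\rho_i)\cup W(x)$. This proves (a). It also shows that
$$\rho_i+1\le\operatorname{dist}(v,u)\le\sigma_i+1\qquad\text{for }u\in\partial A_i.\tag{4}$$
Item (b) follows, because $\rho_i\ge r+\ell$.

For (c), let $i<j$ and $u\in\partial A_j$. By (4),
$$\operatorname{dist}(u,\partial A_i)\ge\rho_j-\sigma_i\ge g-\Delta-1=R+\ell+1.$$
Also $u\notin A_i$, so every path from $u$ to $A_i$ passes through $\partial A_i$. This proves (c).

Finally, $\sigma_t\le L/2-R-2$. Together with (4) and $A_i\subseteq B(v,2\sigma_i)$, this gives (d). It also shows that $B(v,L)$ determines $W(x)\cap B(v,\sigma_t+1)$, and hence each $C_i$. By Lemma 2.4, the finite components of $V\setminus C_i$ are exactly those that contain no vertex at distance $2\sigma_i+1$ from $v$. So $B(v,L)$ determines $A_i$ as well. ∎

### 5.2 Rounding one ball

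**Lemma 5.2.** *For every vertex $v$ there is a vector $h_v$, supported on $E(B(v,L))$, such that $z=x+h_v$ has the following properties:*

- *$z\in P$, and $2dz$ is integral if $H$ is bipartite;*
- *$z_e=x_e$ whenever $x_e\in\{0,1\}$;*
- *$z$ is integral on $K=I(B(v,r))$.*

*The construction of $h_v$ reads only the rooted ball $B(v,L)$ and the values of $x$ on it. Moreover, $\tilde x+h_v\in P$ for every $\tilde x\in P$ that agrees with $x$ on $E(B(v,L))$.*

*Proof.* Take the chain of Lemma 5.1. We construct points $z^0=x,z^1,\dots,z^t$ of $P$, where step $i$ applies Lemma 3.2 or Lemma 3.3 to $A_i$. We then put $h_v=z^t-x$.

Step $i$ changes only edges with both endpoints in $A_i\cup N_\ell(\partial A_i)$. By (a) and (c), each $A_j$ is therefore still clean when its turn comes. By (b), $K\subseteq I(A_i)\setminus E(N_\ell(\partial A_i))$ for every $i$. Since $|K|\le d\beta(r)$, the choice of $t$ gives
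$$|K|\,(1-\varepsilon)^{t-1}\le\varepsilon.\tag{5}$$

**The bipartite case.** Apply Lemma 3.3 in every step. Integral coordinates keep their values. Initially $\Phi_K(x)\le d^2|K|$, so (5) gives
$$\Phi_K(z^t)\le d^2|K|(1-\varepsilon)^t\le d^2\varepsilon<1.$$
As $\Phi_K(z^t)$ is a nonnegative integer, it is zero. Hence $z^t$ is integral on $K$.

**The non-bipartite case: steps $1,\dots,t-1$.** By Lemma 2.6, the restriction of $x$ to $I(A_t)$ is a convex combination of $A_t$-matchings. Fix one of them, $M^*$, that has a positive coefficient. It agrees with $x$ on every edge of $I(A_t)$ where $x$ is integral.

In step $i<t$, let $y$ be the restriction of $(1-\varepsilon)z^{i-1}+\varepsilon M^*$ to $I(A_i)$. The set $M^*\cap I(A_i)$ is an $A_i$-matching, so $y\in P_{A_i}$ by Lemma 2.6. Also, $y$ differs from $z^{i-1}$ by at most $\varepsilon$ on each edge of $I(A_i)$. Let $z^i$ be the point given by Lemma 3.2.

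The correction $c$ in that lemma is supported on edges of value $1/d$, and it vanishes on $K$. So the integral coordinates of $x$ keep their values, and
$$|z^{t-1}_e-M^*_e|\le(1-\varepsilon)^{t-1}\qquad\text{for }e\in K.\tag{6}$$

**The non-bipartite case: step $t$.** The point $z^{t-1}$ is now nearly integral on $K$, and one more move makes it exactly integral. By Lemma 2.6, the restriction of $z^{t-1}$ to $I(A_t)$ is the expectation of a random $A_t$-matching $M'$ with rational probabilities.

For $e\in K$ we have $\Pr[M'_e\ne M^*_e]=|z^{t-1}_e-M^*_e|$. By (5), (6) and the union bound, the event $\mathcal G$ that $M'$ agrees with $M^*$ on all of $K$ has probability at least $1-\varepsilon$. Put
$$y=\mathbb E[M'\mid\mathcal G]\in P_{A_t}.$$
Conditioning on $\mathcal G$ changes the probability of any event by at most $\varepsilon$. So $|y_e-z^{t-1}_e|\le\varepsilon$ for all $e\in I(A_t)$. Furthermore, $y$ equals $M^*$ on $K$, and it equals $z^{t-1}$ wherever $z^{t-1}$ is integral.

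Let $z^t$ be the point that Lemma 3.2 gives for this $y$. As before, the correction affects neither $K$ nor any integral coordinate. Thus $z^t$ has the three listed properties.

**Locality.** By (d), in both cases every choice concerns a finite object inside $B(v,L)$, and its defining conditions can be checked inside that ball. The last assertion follows by applying Remark 3.4 to each step. ∎

### 5.3 Rounding many balls completes the proof

There are countably many isomorphism types of rooted balls of radius $L$ with a linear order and rational edge values. For each type that occurs, fix one outcome of the construction in Lemma 5.2. This makes $h_v$ a function of the decorated ball around $v$. Define
$$x'=x+\sum_{v\in Y}h_v .$$
Since $\Delta'>2L$, the balls $B(v,L)$ with $v\in Y$ are disjoint. So $x'$ is given by a local rule. Properties (i) and (ii), and the integrality of $2dx'$ in the bipartite case, follow from Lemma 5.2.

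**The point $x'$ lies in $P$.** Enumerate $Y$ as $v_1,v_2,\dots$. The vector $x+h_{v_1}+\dots+h_{v_{k-1}}$ agrees with $x$ on $E(B(v_k,L))$. By the last assertion of Lemma 5.2 and induction, every partial sum lies in $P$. Each constraint of $P$ involves finitely many edges, and on these the partial sums eventually equal $x'$. Hence $x'\in P$.

**The point $x'$ is $\Delta'$-tame.** We have
$$W(x')\subseteq W^*:=W(x)\cup\bigcup_{v\in Y}B(v,L+R).$$
Suppose that a component of $W^*$ meets two of these balls. Then some two of the balls, with centers $v\ne v'$, are joined by a path whose interior lies in $W(x)$. The interior lies in a single component of $W(x)$, so
$$\operatorname{dist}(v,v')\le2(L+R)+\Delta+2\le\Delta'.$$
This contradicts the assumption on $Y$.

A component of $W^*$ that meets exactly one of the balls, with center $v$, lies in $B(v,L+R+\Delta+1)$. Its diameter is therefore at most $2(L+g)=\Delta'$. A component that meets none of the balls is a component of $W(x)$ and has diameter at most $\Delta$. Every component of $W(x')$ lies in a component of $W^*$, so $x'$ is $\Delta'$-tame. This proves Theorem 4.2. ∎

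## Appendix A Proof of Lemma 2.5

We follow Timár [Tim07]. If the lemma fails, then $\delta(A)$ splits into two nonempty sets $F_1$ and $F_2$ such that no short cycle meets both. Every cycle contains an even number of edges of $\delta(A)$. So every short cycle contains an even number of edges of $F_1$. By (C), the same holds for every cycle.

Now choose $e_1\in F_1$ and $e_2\in F_2$. Join their endpoints in $A$ by a path in $A$, and their other endpoints by a path in $V\setminus A$. Both paths exist because $A$ is solid. Together with $e_1$ and $e_2$, they form a cycle with exactly one edge of $F_1$. This is a contradiction. ∎
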